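\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\newcommand{\paraname}{}
\newtheorem{namedpara}[para]{\paraname}
\newenvironment{topic}[1]{\renewcommand{\paraname}{#1}\begin{namedpara}}{\end{namedpara}}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\VW}{V_{\rm Weeks}}
\newcommand{\voct}{v_{\rm oct}}
\newcommand{\vtet}{v_{\rm tet}}
\DeclareMathOperator{\vol}{vol}
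\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Underlying manifolds below the Weeks volume]{The underlying manifold of a hyperbolic $3$--orbifold\\ below the Weeks volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer and Shalen proved that the underlying space of a closed, orientable hyperbolic $3$--orbifold of volume less than $0.1491$ belongs to one of three simple families of $3$--manifolds. We prove that their entire conclusion holds up to the volume $0.9427\ldots$ of the Weeks manifold. This bound is optimal, and the Weeks manifold is the only exception of that volume. The main new ingredient is a volume estimate for orbifolds that contain a turnover which is essential in the underlying space.
\end{abstract}

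\maketitle

\section{Introduction}

An upper bound on the volume of a hyperbolic $3$--manifold limits its topology. The model result is due to Gabai, Meyerhoff, and Milley \cite{GMM,Milley}: among orientable hyperbolic $3$--manifolds, the least volume is $\VW=0.9427\ldots$, and only the Weeks manifold attains it. Orbifolds can be far smaller. Their least volume, found by Gehring, Marshall, and Martin \cite{GM,MM}, is $0.03905\ldots$, and infinitely many closed orbifolds have volume less than $\VW$. This paper concerns the topology of these orbifolds.

\begin{topic}{Underlying manifolds of small orbifolds}\label{alternatives}
Let $\cM$ be a closed, orientable hyperbolic $3$--orbifold. Its underlying space $M=|\cM|$ is a closed, orientable $3$--manifold. A vertex of the singular locus is called a \emph{node}, and it is \emph{dihedral} if its local group is. Futer and Shalen \cite{FS} singled out the following possibilities for $M$.
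\begin{enumerate}[(i)]
\item $M$ has a Seifert fibration with base $\Sph^2$ and at most three singular fibers.
\item $M$ is the connected sum of a non-trivial lens space with either $\Sph^2\times\Sph^1$ or another non-trivial lens space.
\item Some essential torus cuts $M$ into one or two Seifert fibered spaces, each having base a disk and exactly two singular fibers, or base an annulus and at most one singular fiber.
\end{enumerate}
Their main theorem \cite[Theorem 1.2]{FS} says that if $\vol\cM<0.1491$, then one of (i)--(iii) holds, and all nodes are dihedral unless (i) holds. If $\cM$ is assumed to contain no essential turnover, they reach the same conclusion for $\vol\cM<0.3053$, and for $\vol\cM<0.6106$ when the singular locus is also assumed to be a link \cite[Theorem 1.4]{FS}. (A \emph{turnover} is a sphere with three cone points.)

We find the optimal bound, with no hypothesis on turnovers or on the singular locus.
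\end{topic}

\begin{theorem}\label{main}
Let $\cM$ be a closed, orientable hyperbolic $3$--orbifold with $\vol\cM\le\VW$, other than the Weeks manifold. Then $M=|\cM|$ satisfies one of the alternatives (i)--(iii) of \S\ref{alternatives}. If (i) fails, then all nodes of $\cM$ are dihedral.
\end{theorem}

The Weeks manifold satisfies none of (i)--(iii). Thus it is the unique orbifold of least volume for which the conclusion of Futer and Shalen's theorem fails. We do not determine which of the manifolds in (i)--(iii) actually occur.

Turnovers are responsible for the constant $0.1491$ in \cite{FS}. We deal with them by means of the following result.

\begin{theorem}\label{turnover}
Let $\cM$ be a closed, orientable hyperbolic $3$--orbifold containing a turnover whose underlying sphere does not bound a ball in $M$. Then either $M\cong\Sph^2\times\Sph^1$ or $\vol\cM>0.946$.
\end{theorem}

Applying Theorem \ref{main} to covers narrows alternative (ii).

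\begin{corollary}\label{covers}
Let $\cM$ be a closed, orientable hyperbolic $3$--orbifold with $\vol\cM\le\VW/d$, where $d\ge2$. If $M$ satisfies (ii), then each of its two summands is either $\RP^3$ or a lens space whose order has no prime factor $\le d$.
\end{corollary}

With $d=6$, this improves ``prime to $6$'' to ``prime to $30$'' in the theorem on link orbifolds \cite[Theorem 1.3]{FS}.

\begin{topic}{Outline of the proofs}
The Gromov norm reduces Theorem \ref{main} to the case where $M$ contains an essential sphere or torus. We choose such a surface $R$ that meets the singular locus minimally.

If $R$ is a turnover, then it is totally geodesic, and we estimate the volume of its complement. A small piece of the complement must have short return paths. When these are very short, or form a triangle, they generate so much of the orbifold group that the piece has simply connected underlying space. This leads to Theorem \ref{turnover}, proved in Section \ref{sec:turnovers}.

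If $R$ is not a turnover, we first move it to a \emph{tight} position. The guts of its complement then have only a few possible boundaries. In Sections \ref{sec:cusp} and \ref{sec:minimal} we show that just one orbifold, a ball with two dihedral nodes, is small enough to be a component of the guts. This ball has no effect on the topology of $M$, which is determined in Sections \ref{sec:spheres} and \ref{sec:tori}.

All numerical inequalities below are evaluations of explicit elementary functions.
\end{topic}

\begin{topic}{Relation to earlier work}
The plan of cutting along a minimal sphere or torus and applying the theorem of Agol, Storm, and Thurston \cite{AST} comes from \cite{FS} and its precursor \cite{Shalen}. Lemma \ref{exchange} and Sections \ref{sec:spheres} and \ref{sec:tori} adapt the arguments of \cite[Sections 8 and 9]{FS}, where the guts are assumed to be empty. Estimating volume through return paths goes back to Kojima and Miyamoto \cite{KM,Miyamoto}, and was applied to orbifolds by Atkinson and Rafalski \cite{AR}. Our analysis of short return paths is in the spirit of Adams's work on rigid cusps \cite{Adams}. Lemma \ref{relabel} is a variant of the reduction of torsion orders used by Atkinson and Futer \cite{AF}.
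\end{topic}

\section{Preliminaries}

\begin{topic}{Conventions}\label{conventions}
All $3$--orbifolds are orientable. We follow \cite{FS} for orbifold terminology, and we use the geometrization theorem freely. The volumes of the regular ideal tetrahedron and octahedron are $\vtet=1.01494\ldots$ and $\voct=3.66386\ldots$.

A surface $F\subset M$ transverse to the singular locus is regarded as a $2$--suborbifold of $\cM$. Its \emph{weight} $\wt F$ is the sum of $1-1/k$ over its cone points, where $k$ denotes the order. (This differs from the weight in \cite{FS}.) Its orbifold Euler characteristic is $\chi(F)=\chi(|F|)-\wt F$. We write $D(a,b)$ for a disk with two cone points of orders $a$ and $b$, and $(a,b,\ldots)$ for a sphere with the listed cone orders, where $\infty$ denotes a cusp.

An orientable \emph{annular} orbifold is a nonsingular annulus or $D(2,2)$. A \emph{solid toric} orbifold is a finite quotient of a solid torus. Its underlying space is a solid torus or a ball, and its nodes are dihedral. In a closed hyperbolic $3$--orbifold, a nonsingular torus or a sphere $(2,2,2,2)$ whose fundamental group has infinite image bounds a solid toric suborbifold. This is \cite[Lemma 8.9]{FS} for spheres, and the proof for tori is the same.
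\end{topic}

The next statement collects the theory of characteristic suborbifolds and the theorem of \cite{AST}, in the form developed in \cite[Section 10]{FS}. The last sentence of (1) is \cite[Propositions 6.10 and 6.16]{FS}.

\begin{theorem}\label{pieces}
Let $\cM$ be a closed hyperbolic $3$--orbifold, and let $\cN\subset\cM$ be a compact $3$--suborbifold with non-empty essential boundary. There is a finite family $\cA$ of disjoint annular suborbifolds of $\cN$, lifting to essential annuli in a manifold cover, that cuts $\cN$ into \emph{pieces} of three kinds.
\begin{enumerate}[(1)]
\item A \emph{page} is an orbifold $I$--bundle with $\chi<0$ whose frontier is its vertical boundary. Its nodes are dihedral, and its underlying space is an $I$--bundle over a compact surface in which the frontier is vertical.
\item A \emph{binding} is a solid toric orbifold that meets $\partial\cN$ in annular suborbifolds.
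\item A \emph{guts piece} $\cG$, with its frontier removed, has a finite-volume hyperbolic metric with totally geodesic boundary. Its cusps correspond to its frontier components.
\end{enumerate}
Each member of $\cA$ lies between two different pieces, which are not both bindings. Finally, $\vol\cM\ge\sum\vol\cG$, where the sum is over the guts pieces.
\end{theorem}

\begin{topic}{Miyamoto's inequalities}
For $0\le\theta<\pi/3$, the regular truncated tetrahedron with dihedral angle $\theta$ has edge length $\ell(\theta)$ and volume $V(\theta)$ given by
\[
\cosh\ell(\theta)=\frac{\cos\theta}{2\cos\theta-1},\qquad
V(\theta)=\voct-3\int_0^\theta\ell(t)\,dt=\vtet+3\int_\theta^{\pi/3}\ell(t)\,dt .
\]
Let $\cX$ be a finite-volume hyperbolic $3$--orbifold with totally geodesic boundary. Suppose that distinct boundary planes of its universal cover are at distance at least $\ell(\theta)$. Miyamoto's theorem \cite[Lemma 4.1 and Theorem 4.2]{Miyamoto}, applied to a manifold cover, gives
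\begin{equation}\label{miyamoto}
\vol\cX\ \ge\ \frac{V(\theta)}{4(\pi-3\theta)}\,\area\partial\cX .
\end{equation}
One may always take $\theta=0$, so that
\begin{equation}\label{miyamoto0}
\vol\cX\ge\tfrac12\voct\,|\chi(\partial\cX)|.
\end{equation}

We need two lower bounds for the decreasing function $V$. Since $\ell$ is convex and $\ell(0)=0$, we have $V(\theta)\ge\voct-\frac32\theta\,\ell(\theta)$. In particular,
\begin{equation}\label{Vvalues}
V(\pi/6)>3.19,\qquad V(2\pi/9)>2.71.
\end{equation}
Integrating the logarithm of $e^{\ell(t)}\ge(2\cos t-1)^{-1}\ge\big(\sqrt3(\pi/3-t)\big)^{-1}$ gives
\begin{equation}\label{Vlog}
V(\theta)\ge\vtet+\varepsilon\big(1+\log(\sqrt3/\varepsilon)\big),\qquad\text{where }\varepsilon=\pi-3\theta .
\end{equation}
\end{topic}

\section{Return paths}

\begin{topic}{Feet, flips, and triangles}
Let $\cX=\widetilde\cX/\Gamma$ be a connected finite-volume hyperbolic $3$--orbifold with totally geodesic boundary. Thus $\widetilde\cX\subset\HH^3$ is a convex set bounded by disjoint planes. A \emph{return path} $e$ is a $\Gamma$--orbit of common perpendiculars between two boundary planes. We write $c(e)$ for the hyperbolic cosine of its length. The endpoints of $e$ or of its lifts are its \emph{feet}. A foot determines its return path.

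The \emph{order} of $e$ is the order of the pointwise stabilizer of a lift. It equals the cone order at either foot, and $e$ is \emph{singular} if it exceeds $1$. We call $e$ a \emph{flip} if its two feet are the same point of $\partial\cX$. In that case each lift is reversed by an involution in $\Gamma$.

Set
\[
s(c)=\sqrt{c^2-1},\qquad \varphi(c)=\arccosh c+s(c),\qquad h(a,b,c)=\frac{ab+c}{s(a)s(b)} .
\]
The function $h$ decreases in $a$ and $b$, and increases in $c$. Suppose that lifts of $e$ and $e'$ have feet at distance $D>0$ on one plane. The planes at their other ends are joined by a lift of a path $e''$, which we call the \emph{third side} of the resulting \emph{triangle}. The cosine law for right-angled hexagons gives
\begin{equation}\label{hexagon}
\cosh D=h\big(c(e),c(e'),c(e'')\big).
\end{equation}
This remains true, with $1$ in place of $c(e'')$, if those two planes are tangent at infinity. When $e=e'$ it reads
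\begin{equation}\label{isosceles}
1+c(e'')=(c(e)^2-1)(\cosh D-1).
\end{equation}
\end{topic}

\begin{lemma}\label{collar}
Suppose that $\cX$ is compact, and fix $c_*>1$. For $1<c\le c_*$, put
\[
K(c)=\frac\pi2\Big((c_*-c)\frac{c+1}{s(c)}-\varphi(c_*)+\varphi(c)\Big).
\]
Then $K$ is decreasing. The set of points of $\cX$ nearest to a boundary component $F$ has volume at least
\[
\tfrac14\varphi(c_*)\area F-\sum K(c(e))/k .
\]
The sum is over the points of $F$ that are feet of return paths $e$ with $c(e)<c_*$, and $k$ is the order of $e$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a plane over $F$, and let $r_*=\frac12\arccosh c_*$. Modulo the stabilizer of $\Pi$, the inward collar of $\Pi$ of width $r_*$ has volume $\frac14\varphi(c_*)\area F$. We must discard the points that lie beyond the bisector of $\Pi$ and some other boundary plane. Suppose that plane is at distance $\lambda=\arccosh c$. A point at height $r$, lying over a point of $\Pi$ at distance $u$ from the foot, is beyond the bisector exactly when $\tanh r>\tanh(\lambda/2)\cosh u$. So nothing is discarded if $c\ge c_*$. Otherwise the discarded region has volume
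\[
\int_{\lambda/2}^{r_*}2\pi\Big(\frac{\tanh r}{\tanh(\lambda/2)}-1\Big)\cosh^2r\,dr=K(c),
\]
and it is invariant under a rotation of order $k$.
\end{proof}

\begin{lemma}\label{packing}
Suppose that $\cX$ is compact and has $b$ boundary components, each with Euler characteristic $\chi$ and with cone orders at most $k$. Put $n=\frac1{2k}+\frac{|\chi|}2$. Then $\vol\cX\ge b\,n\,V\big(\pi/(6kn)\big)$.
\end{lemma}

\begin{proof}
Let $\ell(\theta)$ be the length of a shortest return path. By \eqref{hexagon}, the distances between its feet on a boundary plane are at least the side length of the equilateral triangle with angles $\theta$. By B\"or\"oczky's bound for circle packings \cite{Boroczky}, each Voronoi cell of this set of feet has area at least $2\pi(\pi-3\theta)/(3\theta)$. Each cell also has area at most $2\pi k|\chi|$. Hence $\pi/\theta\le3+3k|\chi|=6kn$. Now apply \eqref{miyamoto} with the angle $\pi/(6kn)$.
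\end{proof}

\section{Essential turnovers}\label{sec:turnovers}

In this section $\cX=\widetilde\cX/\Gamma$ is a compact, connected hyperbolic $3$--orbifold whose boundary consists of $b\ge1$ totally geodesic copies of one turnover $F$. We call $\cX$ \emph{rich} if $\pi_1|\cX|\ne1$ or $b\ge3$. Theorem \ref{turnover} will follow from the next estimate.

\begin{proposition}\label{rich}
Suppose that $\cX$ is rich and that the cone orders of $F$ are at most $7$. If $F=(2,3,7)$, suppose also that
\begin{equation}\label{star}
\text{the invariant plane of every $(2,3,7)$ triangle subgroup of $\Gamma$ lies in $\partial\widetilde\cX$.}
\end{equation}
Then $\vol\cX>0.473\,b$.
\end{proposition}

These hypotheses are in force through \S\ref{end237}. A \emph{shadow} of a return path $e$ is a closed disk in a boundary plane, centered at a foot of $e$, whose radius $r$ satisfies $\cosh r=(c(e)+1)/s(c(e))$. A set of return paths \emph{covers} a boundary component if their shadows cover a plane over it. Richness enters only through the following lemma.

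\begin{lemma}\label{shadows}
Let $\cE$ be a non-empty set of return paths consisting of flips and at most one path between different boundary components. Then some boundary component that meets $\cE$ is not covered by $\cE$.
\end{lemma}

\begin{proof}
Suppose not. Form the graph whose vertices are the boundary planes and whose edges are the lifts of members of $\cE$. Let $C$ be a component containing an edge. Suppose that a plane $\Pi^*$ is not in $C$. Choose $\Pi\in C$ nearest to $\Pi^*$, at distance $\arccosh a$. The foot of their common perpendicular lies in the shadow of an edge from $\Pi$ to some $\Pi'\in C$, of length $\arccosh c$. By \eqref{hexagon},
\[
\cosh d(\Pi^*,\Pi')\le s(a)(c+1)-ac<a .
\]
This contradiction shows that the graph is connected.

Let $\Gamma_0$ be the subgroup generated by the elliptic elements, so that $\Gamma/\Gamma_0=\pi_1|\cX|$. It contains the stabilizer of each boundary plane. Hence $\Gamma/\Gamma_0$ freely permutes the boundary components of $\widetilde\cX/\Gamma_0$. In this cover a flip joins a boundary component to itself, and the remaining path of $\cE$ joins each component to at most one other. By connectedness, the cover has either one boundary component, or two that lie over different components of $\partial\cX$. So $\Gamma=\Gamma_0$ and $b\le2$, contrary to richness.
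\end{proof}

\begin{topic}{All types but two}
If $|\chi(F)|\ge11/70$, then Lemma \ref{packing} with $k=7$ gives $\vol\cX\ge0.15\,V(\pi/6)\,b>0.478\,b$. Eight types of turnover remain. For each of them, let $L$ be the longest side of the triangle whose double is $F$, and put $c_0=(\cosh^2L+1)/(\cosh^2L-1)$. We claim that
\begin{equation}\label{c0}
c(e)>c_0\quad\text{for every return path }e .
\end{equation}

We may take $e$ to be shortest, and must show that its shadows have radius $r<L$. Suppose that $e$ is singular, and is a flip or joins different components. Every point of the triangle is within $L$ of every vertex, so $r<L$ by Lemma \ref{shadows}.

In the other cases $e$ has two feet at distance $D\le L$ on one plane. This is clear if its feet are two different cone points of one boundary component. If $e$ is nonsingular, let $D$ be the least distance from a foot to another point of its orbit. A disk of radius $D/2$ embeds in $F$, so
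\begin{equation}\label{areabound}
\cosh D\le2(1+|\chi(F)|)^2-1,
\end{equation}
and this is less than $\cosh L$ for all eight types. Now with $c=c(e)$ we have $\cosh D\ge h(c,c,c)=c/(c-1)>\cosh r$. This proves \eqref{c0}.

The table lists $\cosh L$ and $c_0$, truncated. Its last row gives a lower bound for $\vol\cX/b$, obtained from \eqref{miyamoto} and \eqref{Vlog} with $\cos\theta=c_0/(2c_0-1)$.
\[
\begin{array}{c|cccccccc}
F&(2,3,7)&(2,4,5)&(2,4,6)&(2,4,7)&(2,5,5)&(2,5,6)&(3,3,4)&(3,3,5)\\ \hline
\cosh L&1.1988&1.3763&1.7320&2.0765&1.8944&2.3839&1.3938&1.7769\\
c_0&5.5733&3.2360&2&1.6038&1.7725&1.4270&3.1213&1.9270\\
\vol\cX/b&&&0.48&0.48&0.50&0.51&0.73&0.73
\end{array}
\]
So Proposition \ref{rich} holds except possibly for $(2,4,5)$ and $(2,3,7)$. For these types we use Lemma \ref{collar}. A return path, or one of its feet, is called \emph{short} if $c(e)<c_*$.
\end{topic}

\begin{topic}{The type $(2,4,5)$}
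Take $c_*=4.65$, so that $\frac14\varphi(c_*)\area F>0.5308$. Two short feet on a plane are at a distance $D$ with $\cosh D>h(c_*,c_*,c_0)>1.2054$. The right side of \eqref{areabound} is $1.205$, so short feet are singular. The two sides of the triangle at its right angle have hyperbolic cosines less than $1.204$. Hence a short foot of order $2$ is the only short foot on its boundary component. The closest points of order $2$ have $\cosh D=1.3090\ldots$, so \eqref{isosceles} and \eqref{c0} give $c>3.83$ for such a foot.

Next, $h(3.4,3.6,c_0)>1.377>\cosh L$. So if a component has short feet of orders $4$ and $5$, then both have $c>3.4$, or one has $c>3.6$. We have
\[
K(3.236)<0.1683,\quad K(3.4)<0.122,\quad K(3.6)<0.0782,\quad K(3.83)<0.044 .
\]
In every case the sum in Lemma \ref{collar} is at most $0.1683/4+0.0782/5<0.0578$. This proves Proposition \ref{rich} for $(2,4,5)$.
\end{topic}

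\begin{topic}{The type $(2,3,7)$}
Now let $F=(2,3,7)$ and $c_*=12.75$. A \emph{$k$--point} of a boundary plane is a point over the cone point of order $k$. The triangle $p_2p_3p_7$ that tiles the plane has
\[
\cosh|p_2p_3|=1.040349\ldots,\quad\cosh|p_2p_7|=1.152382\ldots,\quad\cosh|p_3p_7|=1.198880\ldots.
\]
The least distance between two $k$--points has hyperbolic cosine $1+\kappa_k$, where
\[
\kappa_2=0.12348\ldots,\qquad\kappa_3=0.16465\ldots,\qquad\kappa_7=0.65597\ldots.
\]
Two $k$--points at this distance are \emph{adjacent}. The $3$--points and $2$--points are the vertices and edge midpoints of a tiling by regular heptagons. For $k=2,3$, adjacent $k$--points differ by the rotation through $2\pi/7$ about the center of a heptagon.

Let $d_k(x)$ be the distance from $x$ to the nearest $k$--point, and put $\sigma(x)=\min_k\sin(\pi/k)\sinh d_k(x)$. Some rotation in the triangle group moves $x$ a distance $D$ with $\cosh D=1+2\sigma(x)^2$.
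\end{topic}

\begin{lemma}\label{plane}
Every point $x$ of a boundary plane satisfies:
\begin{enumerate}[(a)]
\item $\min(d_7(x),d_k(x))<0.35$ for $k=2$ and for $k=3$;
\item $\sigma(x)<0.19$ and $\sigma(x)\tanh d_7(x)<0.0785$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x$ lies in the triangle $p_2p_3p_7$. The perpendicular bisector of $p_kp_7$ meets the other side through $p_7$ at a distance $r$ from both $p_k$ and $p_7$, where $\tanh r=\tanh(|p_kp_7|/2)/\cos(\pi/7)$. This gives $r<0.348$. Since also $|p_2p_3|<0.284$, part (a) follows from the convexity of disks.

For (b), use the hyperboloid model, with spatial coordinates $(z_1,z_2)$. Put $p_2$ at the origin, $p_7$ on the positive $z_1$--axis, and $p_3$ on the positive $z_2$--axis. Write $x=\sum\mu_kp_k$ with $\mu_k\ge0$. For any point $z$,
\[
\sum\mu_k\cosh|zp_k|=\cosh|zx|\ge1=\sum\mu_k\cosh|xp_k| ,
\]
so $d_k(x)\le|zp_k|$ for some $k$. Put $t(z)=\max\big(\sinh|zp_2|,\ \sin(\pi/3)\sinh|zp_3|\big)$. It follows that $d_7(x)\le|zp_7|$ whenever $\sigma(x)>t(z)$. We use four points $z$:
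\[
\begin{array}{r|cccc}
(z_1,z_2)&(0.055,0.131)&(0.108,0.127)&(0.134,0.124)&(0.142,0.123)\\ \hline
t(z)<&0.1421&0.167&0.183&0.188\\
\tanh|zp_7|<&0.470&0.4285&0.407&0.401
\end{array}
\]
If $\sigma(x)>0.188$, the last column gives $\sigma(x)\le\sin(\pi/7)\sinh d_7(x)<0.19$. Also $\tanh d_7(x)<0.552$ for all $x$. Hence $\sigma(x)\tanh d_7(x)$ is at most the largest of
\[
0.1421\cdot0.552,\quad0.167\cdot0.470,\quad0.183\cdot0.4285,\quad0.188\cdot0.407,\quad0.19\cdot0.401.\qedhere
\]
\end{proof}

\begin{lemma}\label{pairs}
\begin{enumerate}[(a)]
\item If two sides of a triangle have order $7$, then the third has $c>18$.
\item If a boundary component contains two short singular feet, then one of them has order $7$, and the two paths cover that component.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{isosceles}, because $\kappa_7(c_0^2-1)-1>18$. Since $h(c_*,c_*,c_0)>1.0406>\cosh|p_2p_3|$, short feet of orders $2$ and $3$ cannot lie on one component. Shadows of short paths have radius greater than $0.4$, so Lemma \ref{plane}(a) completes the proof of (b).
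\end{proof}

The three cone orders of $F$ are distinct. So a singular path with both ends on one boundary component is a flip. Let $\gamma$ be the least of $c_*$ and the numbers $c(e)$ for nonsingular $e$. Every path with $c<\gamma$ is short and singular.

\begin{lemma}\label{notriangle}
Every triangle has a side with $c\ge\gamma$.
\end{lemma}

\begin{proof}
Suppose that some triangle has no such side. By Lemma \ref{pairs}, two of its sides have the same order $k\in\{2,3\}$. They start on a common plane $\Pi_0$, so they are lifts of one path $e$. We may replace them by lifts with adjacent feet, since this does not lengthen the third side $f$. They then end on planes $\Pi_1$ and $\rho\Pi_1$, where $\rho\in\Gamma$ preserves $\Pi_0$ and rotates it through $2\pi/7$. The path $f$ is a flip, and has order $7$ or $k$ by Lemma \ref{pairs}(b). In the latter case $f=e$.

Suppose that $f$ has order $7$. If $e$ is a flip, then $\{e,f\}$ covers its boundary component, contrary to Lemma \ref{shadows}. Otherwise, the same construction at the other end of $e$ gives a flip $f'$ on the second component, with $c(f')=c(f)$. Then $\{e,f,f'\}$ covers both components by Lemma \ref{pairs}(b). This again contradicts Lemma \ref{shadows}.

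So $f=e$ is a flip, and $k$ involutions in $\Gamma$ exchange $\Pi_0$ and $\Pi_1$. They permute the planes joined to both $\Pi_0$ and $\Pi_1$ by lifts of $e$. By \eqref{isosceles}, these planes correspond to the $k$--points of $\Pi_0$ adjacent to the foot of the segment $\Pi_0\Pi_1$. Their directions around this segment are the vertices of an equilateral triangle if $k=3$, and of a non-square rectangle if $k=2$. This figure has exactly $k$ reflections, and the $k$ involutions act on the circle of directions as distinct reflections. So one of them, say $\tau$, exchanges $\rho\Pi_1$ and $\rho^{-1}\Pi_1$.

Now $\tau\rho$ cyclically permutes $\Pi_0,\Pi_1,\rho^{-1}\Pi_1$, and therefore has order $3$. Thus $\langle\rho,\tau\rangle$ is a $(2,3,7)$ triangle group. It is Fuchsian, because the traces of $\rho$, $\tau$, and $\tau\rho$ determine it up to conjugacy. By \eqref{star}, its invariant plane $P$ is a boundary plane, and $P\ne\Pi_0$ since $\tau$ moves $\Pi_0$. Both $P$ and $\Pi_0$ are $\rho$--invariant, so the path between them has order $7$. So does the path from $P$ to $\tau\Pi_0=\Pi_1$. Lemma \ref{pairs}(a) now gives $c(e)>18$, a contradiction.
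\end{proof}

\begin{lemma}\label{allsingular}
We have $\gamma=c_*$. That is, all short return paths are singular.
\end{lemma}

\begin{proof}
Suppose that $e$ is nonsingular and $c(e)=\gamma<c_*$. Let $x_1,x_2$ be the feet of a lift, lying over boundary components $F_1,F_2$, which may coincide. Rotating this lift at each of its ends gives two isosceles triangles. Their third sides $f_1$ and $f_2$ can be labeled so that $f_i$ has both ends on $F_i$, and
\[
1+c(f_1)=2\sigma(x_2)^2(\gamma^2-1),\qquad 1+c(f_2)=2\sigma(x_1)^2(\gamma^2-1).
\]
Since $2(0.19)^2(\gamma-1)<1$, we have $c(f_i)<\gamma$. So $f_1$ and $f_2$ are short singular flips. We may assume that $\beta=c(f_1)\le c(f_2)$. Then $x=x_1$ satisfies
\begin{equation}\label{sigmabig}
2\sigma(x)^2(\gamma^2-1)\ge1+\beta .
\end{equation}

Let $k$ be the order of $f_1$. Consider the triangle formed by our lift of $e$ and the lift of $f_1$ whose foot is nearest to $x$. Its third side $g$ joins $F_1$ to $F_2$, and $\cosh d_k(x)=h(\gamma,\beta,c(g))$. We claim that $g=f_1$ or $c(g)\ge\gamma$. If not, then $g$ is a short singular path other than $f_1$. If $F_1=F_2$, then $g$ is a flip and $\{f_1,g\}$ covers $F_1$. If $F_1\ne F_2$, then $\{f_1,f_2,g\}$ covers $F_1$ and $F_2$. Both conclusions contradict Lemma \ref{shadows}.

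Suppose that $k\in\{2,3\}$. Since $c(g)\ge\beta$, we get $\cosh d_k(x)>(\gamma+1)/s(\gamma)>\cosh0.4$. So $d_7(x)<0.35$ by Lemma \ref{plane}(a), and $\sigma(x)<0.155$. On the other hand, Lemma \ref{notriangle}, applied to lifts of $f_1$ with adjacent feet, gives $\kappa_k(\beta^2-1)>1+\beta$. Thus $\beta>7.07$, and \eqref{sigmabig} gives $\sigma(x)>0.158$, a contradiction.

Suppose that $k=7$. Then $g\ne f_1$ by Lemma \ref{pairs}(a), so $c(g)\ge\gamma$. Hence $\cosh d_7(x)>(\beta+1)/s(\beta)$, which means that $\tanh^2d_7(x)>2/(\beta+1)$. Together with \eqref{sigmabig}, this gives $\sigma(x)\tanh d_7(x)>1/s(\gamma)>0.0786$, contrary to Lemma \ref{plane}(b).
\end{proof}

\begin{topic}{End of the proof of Proposition \ref{rich}}\label{end237}
On a given boundary component, there is at most one short foot of order $7$ and at most one other short foot, of order $k\in\{2,3\}$. Let $c_7$ and $c_k$ be their values of $c$. Lemmas \ref{notriangle} and \ref{allsingular} give $\kappa_k(c_k^2-1)\ge1+c_*$, so that $c_3>9.19$ and $c_2>10.59$.

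If both feet are present, the same lemmas give $h(c_7,c_k,c_*)\le\cosh|p_3p_7|$. Both $h(5.65,c_*,c_*)$ and $h(6.2,11.4,c_*)$ exceed $1.199$. So in this case $c_7>5.65$, and either $c_7>6.2$ or $c_k>11.4$. We have
\[
\begin{array}{r|cccccc}
c&5.57&5.65&6.2&9.19&10.59&11.4\\ \hline
K(c)<&0.853&0.818&0.612&0.105&0.032&0.012
\end{array}
\]
Hence the sum in Lemma \ref{collar} is at most
\[
\max\Big(\frac{0.853}7,\ \ \frac{0.612}7+\frac{0.105}3,\ \ \frac{0.818}7+\frac{0.012}2\Big)<0.123 .
\]
Since $\frac14\varphi(c_*)\area F>0.596$, the proposition follows.\qed
\end{topic}

The restriction on cone orders is removed by the following lemma.

\begin{lemma}\label{relabel}
Let $\cM$ be a closed hyperbolic $3$--orbifold containing a turnover with $\chi<0$. Let $\cM'$ be obtained by changing every order greater than $7$ on the singular locus to $7$. Then $\cM'$ is hyperbolic, and $\vol\cM'\le\vol\cM$.
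\end{lemma}

\begin{proof}
An edge of order $n\ge7$ can end only at nodes of type $(2,2,n)$, so $\cM'$ is an orbifold. A closed orientable $2$--suborbifold of $\cM'$ with $\chi>0$ also has $\chi>0$ in $\cM$. It therefore bounds a discal suborbifold of $\cM$, which remains discal in $\cM'$. One with $\chi=0$ has no cone point of order $7$. It therefore compresses in $\cM$, and the same disk compresses it in $\cM'$.

So $\cM'$ is irreducible and atoroidal, and it is geometric by the orbifold theorem \cite{BLP}. The turnover still has $\chi<0$ and is incompressible, so $\pi_1\cM'$ is not virtually solvable. Thus $\cM'$ is hyperbolic or Seifert fibered. In the second case the edges of order $7$ would be fibers, and restoring their orders would give a Seifert fibration of $\cM$. Hence $\cM'$ is hyperbolic.

Pull the metric of $\cM$ back to a finite manifold cover of $\cM'$. The result is a hyperbolic cone metric, singular along a link, with cone angles $14\pi/n<2\pi$. By a theorem of Storm \cite[Section 6]{Storm}, a hyperbolic cone metric with angles at most $2\pi$ on a closed hyperbolic $3$--manifold has at least the volume of the smooth hyperbolic metric. The inequality follows.
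\end{proof}

\begin{proof}[Proof of Theorem \ref{turnover}]
Let $F$ be the turnover, and assume that $M\not\cong\Sph^2\times\Sph^1$. Since $\cM$ is hyperbolic and $F$ bounds no ball, $\chi(F)<0$. By Lemma \ref{relabel}, we may assume that all cone orders are at most $7$. By \cite[Theorem 2.1]{AS}, we may take $F$ to be totally geodesic. (It cannot double cover a totally geodesic mirrored $2$--orbifold, since it would then bound a ball.)

Suppose that $F\ne(2,3,7)$. Cutting along $F$ produces either two rich orbifolds, or one rich orbifold with two boundary components. Proposition \ref{rich} gives $\vol\cM>0.946$.

Suppose that $F=(2,3,7)$. Martin \cite{Martin} proved that the invariant plane of a $(2,3,7)$ triangle subgroup of a Kleinian group is equal to or disjoint from each of its translates. Planes of this kind in different orbits are also disjoint. Otherwise one orbit would meet a plane of the other in an invariant family of disjoint lines, and a triangle group would act on the dual tree without a fixed point.

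Cut $\cM$ along the images of all these planes. They form a finite family of turnovers and mirrored triangles, and a neighborhood of a mirrored triangle is a ball. Each resulting component has boundary of type $(2,3,7)$ and satisfies \eqref{star}. If one of them has three or more boundary components, Proposition \ref{rich} finishes the proof. Otherwise they are arranged in a cycle or a chain. In a cycle, each has two boundary components, and one is rich because $M\not\cong\Sph^2\times\Sph^1$. In a chain, each side of $F$ contains a rich component, because neither side is a ball. In both cases $\vol\cM>0.946$.
\end{proof}

\section{Guts with one cusp}\label{sec:cusp}

\begin{proposition}\label{cusp}
Let $\cG$ be a finite-volume hyperbolic $3$--orbifold with totally geodesic boundary and exactly one cusp, whose cross-section is a nonsingular annulus. Suppose that $\partial\cG$ consists of one copy of $(2,\infty,\infty)$, or two copies of $(2,4,\infty)$, or two copies of $(2,3,\infty)$. If $\vol\cG\le\VW$, then the third case holds, the compact core of $\cG$ has a ball as its underlying space, and all nodes of $\cG$ are dihedral.
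\end{proposition}

\begin{proof}
Use the upper half-space model, with the cusp at $\infty$ and its stabilizer generated by $z\mapsto z+1$. The two boundary planes through $\infty$ are $\Pi_0=\{\im z=0\}$ and $\Pi_1=\{\im z=w\}$ for some $w>0$. Either cusp of $\partial\cG$ can be made to correspond to $\Pi_0$, with the same $w$.

We repeat the proof of Lemma \ref{collar}. The point at distance $r$ from $\Pi_0$, over a point of Euclidean height $t$, is nearer to $\Pi_1$ exactly when $t\tanh r>w/2$. So each of the two cusps of $\partial\cG$ accounts for a discarded volume of $\int_0^{r_*}(2/w)\tanh r\cosh^2r\,dr=(c_*-1)/(2w)$. If all return paths have $c\ge c_*$, it follows that
\begin{equation}\label{cuspvol}
\vol\cG\ge\tfrac14\varphi(c_*)\area\partial\cG-(c_*-1)/w .
\end{equation}

\emph{The first two cases.} Here $\area\partial\cG=\pi$. After a horizontal translation, the stabilizer of $\Pi_0$ is the group generated by $z\mapsto z+1$ and $\iota\colon z\mapsto-1/(2z)$, or a subgroup of index two whose two cusps are exchanged by $\iota$. In either case $\iota\Pi_1$ is a boundary plane. It has Euclidean diameter $1/(2w)$, so $w\ge1/\sqrt2$.

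Any foot of a return path $e$ can be placed on $\Pi_0$ at height $t\ge1/2$, by a suitable choice of cusp and lift. The translation $z\mapsto z+1$ moves it a distance $D$ with $\cosh D=1+1/(2t^2)\le3$. By \eqref{isosceles}, $c(e)\ge\sqrt2$. If $w\ge1$, then \eqref{cuspvol} with $c_*=\sqrt2$ gives $\vol\cG>1.06$.

Suppose that $w\le1$. If $e$ has length $\lambda$, then the plane at its other end reaches $\im z=t\coth(\lambda/2)$, and this is at most $w$. So $\coth(\lambda/2)\le2$, that is, $c(e)\ge5/3$. Now \eqref{cuspvol} gives $\vol\cG>1.91-2\sqrt2/3>0.96$. Thus the first two cases do not occur.

\emph{The third case.} Here $\area\partial\cG=2\pi/3$, and we may take the stabilizer of $\Pi_0$ to be $\mathrm{PSL}_2(\mathbb Z)$. Any foot can be placed at height $t\ge\sqrt3/2$, so that the translation moves it by $D$ with $\cosh D\le5/3$. Planes over the same boundary component are never tangent. So if $c_1$ is the infimum of $c(e)$, then \eqref{isosceles} gives $1+c_1\le\frac23(c_1^2-1)$, that is, $c_1\ge5/2$. By \eqref{cuspvol}, $\vol\cG\ge2.02-1.5/w$. Hence $w<1.4$.

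Consider the return path from $\Pi_1$ to its image under $z\mapsto-1/z$. It has $c=2w^2-1$, so $5/2\le c<2.92$. Its foot $x\in\Pi_1$ has $\re z=0$ and height $t=\sqrt{w^2-1}\in[\sqrt3/2,\,0.98)$. By \eqref{isosceles}, any other point of $\Pi_1$ in the orbit of $x$ is at a distance $D$ from $x$ with $\cosh D>1.46$. In the modular tiling, a point with height in this range is within horizontal distance $1/4$ of a point of order $2$ at height $1$ or a point of order $3$ at height $\sqrt3/2$. Its distance $d$ to that point has $\cosh d<1.06$, so $\cosh2d<1.25$. Therefore $x$ is itself such a point. As $t<1$, it has order $3$, and $w=\sqrt7/2$.

This determines the stabilizers of both $\Pi_0$ and $\Pi_1$. They generate the orientation-preserving subgroup $H$ of the group generated by the reflections in
\[
\re z=0,\qquad\re z=\tfrac12,\qquad|z|=1,\qquad|z-\tfrac12-iw|=1 .
\]
The two hemispheres are orthogonal, and the disks below them cover the rectangle $[0,\frac12]\times[0,w]$. So these four planes, together with $\Pi_0$ and $\Pi_1$, bound a finite-volume Coxeter polyhedron. Let $\cG_0$ be its double along the four mirror faces. Then $\cG_0$ is the convex core of $\HH^3/H$. Its underlying space is a ball, and it has two nodes, both of type $(2,2,3)$. The boundary planes of its universal cover are $H$--translates of $\Pi_0$ and $\Pi_1$, so $\cG_0$ covers $\cG$. The boundary areas agree, and hence $\cG=\cG_0$.
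\end{proof}

\section{Minimal spheres and tori}\label{sec:minimal}

\begin{topic}{Minimal surfaces}
Let $\cM$ be a closed hyperbolic $3$--orbifold. If $M$ is reducible, a \emph{minimal surface} is a sphere of least weight among those that do not bound balls in $M$. If $M$ is irreducible, a \emph{minimal surface} is a torus of least complexity among the incompressible tori in $M$. Here the \emph{complexity} of a torus $T$ is $\wt T$ if $T$ separates, and $2\wt T$ otherwise. The possible weights form a discrete set, so a minimal surface exists whenever $M$ is reducible or toroidal.
\end{topic}

\begin{lemma}\label{exchange}
Let $R$ be a minimal surface, and let $D$ be a disk with $D\cap R=\partial D$. Then $\partial D$ bounds a disk $E\subset R$ with $\wt E\le\wt D$. Consequently $R$ is essential in $\cM$, and $\chi(R)<0$.
\end{lemma}

\begin{proof}
If $R$ is a sphere, then $\partial D$ cuts it into two disks. At least one of them forms an essential sphere with $D$, and we take $E$ to be the other. If $R$ is a torus, then $\partial D$ bounds a disk $E\subset R$, and replacing $E$ by $D$ gives a torus isotopic to $R$ in $M$. In both cases minimality gives $\wt E\le\wt D$. A disk has at most one cone point exactly when its weight is less than $1$, so $R$ is incompressible in $\cM$. It bounds no ball, and $\cM$ is hyperbolic, so the last assertion follows.
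\end{proof}

\begin{topic}{Standing hypotheses and tight exteriors}\label{tight}
Through the end of Section \ref{sec:tori}, assume that $\vol\cM\le\VW$ and that $R$ is a minimal surface which is not a turnover.

Let $Q$ be a regular neighborhood of $R$, and let $\cN$ be the closure of its complement. Apply Theorem \ref{pieces} to $\cN$. Suppose that some $A\in\cA$ is the frontier of a solid toric suborbifold $B\subset\cN$ such that $|B|$ is a parallelism from $A$ to a subsurface of $\partial\cN$ with the same cone orders as $A$. Then we enlarge $Q$ by a thin neighborhood of the union of $B$ and the boundary component that it meets, and we start again.

This process terminates. Indeed, all the boundary components that arise are minimal surfaces, and so are essential. In a fixed manifold cover of $\cM$, the region added at each step is not a product, because it contains an essential annulus with both boundary curves on the old side. Haken finiteness therefore bounds the number of steps.

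From now on $\cN$ denotes the final exterior, which we call \emph{tight}. Thus no $B$ as above exists. The space $|Q|$ is a product neighborhood of $R$ in $M$, and all nodes in $Q$ are dihedral. The two components of $\partial\cN$ are minimal surfaces with the same cone orders as $R$. Note that $Q$ lies neither in a ball in $M$ nor in a solid toric suborbifold of $\cM$.

For a simple closed curve $C\subset\partial\cN$, let $m(C)$ be the least weight of a disk in $\partial\cN$ bounded by $C$, or $\infty$ if there is none. Call $C$ \emph{light} if $m(C)<\frac12\wt R$ when $R$ is a sphere, and if $m(C)<\infty$ when $R$ is a torus. Otherwise call it \emph{heavy}. A light curve $C$ bounds a unique disk of weight $m(C)$, its \emph{light disk}. The light disks of disjoint curves are disjoint or nested.
\end{topic}

\begin{lemma}\label{annuli}
Every $A\in\cA$ is a nonsingular annulus whose two boundary curves have the same value of $m$. If they are light, then their light disks are disjoint, and together with $A$ these disks bound a ball $B_A\subset|\cN|$.
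\end{lemma}

\begin{proof}
Suppose that $A=D(2,2)$. By Lemma \ref{exchange}, $\partial A$ bounds a disk $E\subset\partial\cN$ of weight at most $1$. Since $\partial A$ has infinite order in $\pi_1\cM$, we have $E=D(2,2)$. By \S\ref{conventions}, $A\cup E$ bounds a solid toric suborbifold. This suborbifold does not contain $Q$, and its underlying space is a ball. That contradicts tightness.

So $A$ is an annulus. Let $C$ and $C'$ be its boundary curves, and let $E'\subset\partial\cN$ be any disk bounded by $C'$. If $C\subset E'$, then $m(C)\le\wt E'$. If not, the same inequality follows from Lemma \ref{exchange}, applied to the disk $A\cup E'$ pushed into $\cN$. By symmetry, $m(C)=m(C')$.

Now let $E$ and $E'$ be the light disks of $C$ and $C'$. Any sphere of weight $2m(C)$ bounds a ball in $M$, by minimality or by irreducibility. If the sphere lies in $|\cN|$, so does the ball. This finishes the proof if $E$ and $E'$ are disjoint.

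Suppose instead that $E\subset E'$. The annulus between $C$ and $C'$ has weight $0$, so together with $A$ it bounds a solid toric suborbifold $B\subset\cN$. The union of the solid torus $|B|$ with a collar of $E$ is bounded by a sphere of weight $2m(C)$, and is therefore a ball. So $C$ is a longitude of $|B|$, and $|B|$ is a parallelism. This contradicts tightness.
\end{proof}

We call $A\in\cA$ light or heavy according to its boundary curves.

\begin{proposition}\label{guts}
Every guts piece of $\cN$ is a ball whose frontier is a single annulus. All nodes of $\cM$ are dihedral.
\end{proposition}

\begin{proof}
Let $\cG$ be a guts piece. By Theorem \ref{pieces} and \eqref{miyamoto0},
\begin{equation}\label{budget}
|\chi(\cG\cap\partial\cN)|\le2\VW/\voct<0.515 .
\end{equation}
Each component of $\cG\cap\partial\cN$ has $\chi<0$ and is not a turnover, so it has $|\chi|\ge1/6$. In particular $\vol\cG>0.305$.

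\emph{Suppose that $\cG$ has empty frontier.} Apply Lemma \ref{packing}, with $k$ the largest cone order of $R$. If $R$ is a torus, or a sphere with at least five cone points, then $n\ge1/2$. If $R=(p,q,r,k)$, then $k\ge3$ and $n=\frac12(2-\frac1p-\frac1q-\frac1r)$. So unless $R=(2,2,2,k)$, we have $n\ge1/3$ and $kn\ge1$, whence $\vol\cG>1.06$ by \eqref{Vvalues}. Therefore $R=(2,2,2,k)$. Now $\cG$ has volume at least $V(2\pi/9)/4>0.67$ for each boundary component. It follows that $R$ separates, and that the other component $\cN'$ of $\cN$ contains no guts piece.

Every essential curve on $(2,2,2,k)$ bounds a light disk $D(2,2)$, and no two such disks are disjoint. By Lemma \ref{annuli}, $\cN'$ contains no member of $\cA$. So it is a single page, and $|\cN'|$ is the mapping cylinder of the quotient map of an orientation-reversing involution of $\partial\cN'$. This involution fixes the unique point of order $k$, so it is a reflection. Then $|\cN'|$ is a ball, contrary to the choice of $R$.

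\emph{Hence $\cG$ has non-empty frontier.} The surface $\cG\cap\partial\cN$ has a positive, even number of boundary curves. A component with boundary has $|\chi|\ge1/2$ unless it is a disk with two cone points. By \eqref{budget}, there are two possibilities. The first is that $\cG\cap\partial\cN$ is an annulus with one cone point of order $2$, and this is excluded by Proposition \ref{cusp}. In the second, the frontier is one annulus $A$, and the components with boundary are two disks $D,D'$ with two cone points each.

Each of $D,D'$ contains a cone point of order at least $3$. By \eqref{budget}, a closed component of $\cG\cap\partial\cN$ would be $(2,2,2,3)$. Then $D$ and $D'$ would both lie in the other component of $\partial\cN$, which has only one such cone point. So $\cG\cap\partial\cN=D\cup D'$.

We claim that $\wt D=\wt D'$. If $A$ is heavy, then $R$ is a sphere and both weights are $\frac12\wt R$. If $A$ is light and $\cG\subset B_A$, then $D$ and $D'$ are its light disks. If $A$ is light and $\cG$ is on the other side of $A$, then $R$ is a sphere and $D$ and $D'$ are the complements of the light disks. So the claim follows from Lemma \ref{annuli}.

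By \eqref{budget}, $D$ and $D'$ are now both $D(2,3)$ or both $D(2,4)$. Proposition \ref{cusp} shows that $\cG$ is a ball with dihedral nodes. The nodes in pages, in bindings, and in $Q$ are dihedral as well.
\end{proof}

\begin{topic}{Blocks}\label{blocks}
Let $N$ be a component of $|\cN|$. Two of the balls $B_A$ cannot cover $N$, since disks that are pairwise disjoint or nested cannot cover a closed surface. So any two of these balls are disjoint or nested. None of them contains a heavy annulus.

Cut $N$ along the heavy annuli, and call the resulting components \emph{blocks}. Each block $Y$ consists of a single piece $P$, its \emph{core}, with a $2$--handle $B_A$ attached along each light annulus $A$ in the frontier of $P$. If $P$ is a page, the $I$--bundle structure of $|P|$ extends over these $2$--handles. In that case $Y$ is an $I$--bundle over a compact surface, and its frontier annuli are components of its vertical boundary. If moreover the frontier of $Y$ is non-empty, then $Y$ is a handlebody.
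\end{topic}

\section{Essential spheres}\label{sec:spheres}

\begin{proposition}\label{spheres}
If $R$ is a sphere, then $M\cong\Sph^2\times\Sph^1$ or $M$ satisfies alternative (ii).
\end{proposition}

\begin{proof}
It suffices to show that each component $N$ of $|\cN|$ has finite cyclic fundamental group. For then $N$ is a punctured lens space, and the lens space is non-trivial when $R$ separates.

Suppose that $N$ contains no heavy annulus, so that it is a single block. If the core is a page, then $N$ is an $I$--bundle bounded by spheres, and $\pi_1N$ has order at most $2$. Otherwise $N$ is obtained by attaching $2$--handles to a ball, or to a solid torus along curves of non-zero winding number. In each case $\pi_1N$ is finite cyclic.

Suppose that $N$ contains a heavy annulus. Then every block $Y$ has a heavy annulus $A$ in its frontier. A heavy curve divides its sphere into two disks of equal weight. So the heavy curves on a sphere cut it into two disks and some nonsingular annuli. Let $P$ be the core of $Y$.

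If $P$ is a binding, travel around $\partial P$ starting from $A$. Heaviness passes across frontier annuli and across nonsingular annuli in $\partial N$. A heavy curve cannot bound $D(2,2)$, because $\wt R>2$. So $\partial P$ is a torus, all its frontier annuli are heavy, and $Y=P$ is a solid torus.

If $P$ is not a binding, then every component of $P\cap\partial N$ has $\chi<0$. Light disks of members of $\cA$ contain cone points, so no component of $Y\cap\partial N$ is a nonsingular annulus. Hence both curves of $\partial A$ bound disks in $Y\cap\partial N$, and these form a sphere component of $\partial Y$ with $A$. If $P$ is a page, the handlebody $Y$ is therefore a ball with frontier $A$. The same holds for a guts piece, by Proposition \ref{guts}.

Bindings are never adjacent. So $N$ is either the union of two balls along an annulus, or one solid torus with $2$--handles attached along curves of non-zero winding number. Again $\pi_1N$ is finite cyclic.
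\end{proof}

\section{Essential tori}\label{sec:tori}

\begin{lemma}\label{seifert}
If $R$ is a torus, then each component $N$ of $|\cN|$ is Seifert fibered, either over a disk with exactly two singular fibers, or over an annulus or M\"obius band with at most one singular fiber.
\end{lemma}

\begin{proof}
If $N$ contains no heavy annulus, it is a single block whose core meets $\partial N$ in a surface of positive genus. The core is then a page. So $N$ is an $I$--bundle over a torus or Klein bottle, and the conclusion holds.

Otherwise, take a heavy annulus in $N$. It is $\pi_1$--injective in $M$, so it is not adjacent to a guts piece, by Proposition \ref{guts}. Hence it lies in the frontier of a block $Y$ whose core is a page. Heavy curves cut $\partial N$ into annuli and tori. So the handlebody $Y$ is a solid torus, and $Z=\overline{N-Y}$ is bounded by tori. The frontier of $Y$ consists of one annulus, or of two annuli between which $Y$ is a parallelism.

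The annuli $Y\cap\partial N$ consist of the horizontal boundary of the page, which has $\chi<0$, and light disks, which have $\chi\le0$. So they have positive weight. Therefore $\wt\partial Z<\wt\partial N$, and $\wt\partial N$ is the complexity of $R$.

If one component of $\partial Z$ were non-separating in $M$, then at least two would be. They would be incompressible, and one would have smaller complexity than $R$. So all components of $\partial Z$ separate, and by minimality they are compressible. Each contains a heavy annulus, and so does not lie in a ball. Hence each bounds a solid torus in $M$, which does not contain $Q$. The complement in $M$ of a component of $Z$ is connected and contains $Q$. It follows that each component of $Z$ is a solid torus.

The frontier annuli are $\pi_1$--injective, so their cores are fibers of a Seifert fibration of $N=Y\cup Z$. If $Z$ is connected and meets $Y$ in two annuli, the base is an annulus or a M\"obius band, and there is at most one singular fiber. Otherwise the base is a disk, and there are at most two singular fibers. There are then exactly two, because $N$ is not a solid torus.
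\end{proof}

The M\"obius band does not appear in the corresponding statement \cite[Proposition 9.6]{FS}. We treat it by changing the torus.

\begin{proposition}\label{tori}
If $R$ is a torus, then $M$ satisfies alternative (iii).
\end{proposition}

\begin{proof}
The orientable circle bundle over the M\"obius band also fibers over a disk with two singular fibers. So $R$ is the required torus, unless the proof of Lemma \ref{seifert} fibers some $N=Y\cup Z$ over a M\"obius band with one singular fiber.

In that case $R$ separates, and $\partial N$ consists of two annuli in $Y$ and two in $Z$. From each pair, take an annulus of least weight and push it inward so that it ends on the cores of the frontier annuli. The union is a vertical Klein bottle of weight at most $\frac12\wt R$. Let $R'$ be the boundary of a regular neighborhood $U$ of this Klein bottle. Then $R'$ is separating and incompressible, and $\wt R'\le\wt R$. So $R'$ is also minimal.

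The region $W$ between $R$ and $R'$ fibers over an annulus with one singular fiber. Thus $R$ is incompressible and not boundary-parallel in $N'=\overline{M-U}$. By Lemma \ref{seifert} applied to $R'$, the manifold $N'$ must fiber over a M\"obius band with one singular fiber. We may take $R$ to be vertical in this fibration. The Seifert fibration of $W$ is unique up to isotopy, so the fibrations of $N$ and $N'$ can be made to agree there. Hence $M$ fibers over a Klein bottle with one singular fiber. The vertical torus over a two-sided non-separating curve is essential, and its complement fibers over an annulus with one singular fiber.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is reducible or toroidal, and let $R$ be a minimal surface. If $R$ is a turnover, then $M\cong\Sph^2\times\Sph^1$ by Theorem \ref{turnover}, and (i) holds. Otherwise one of (i)--(iii) holds by Propositions \ref{spheres} and \ref{tori}, and all nodes are dihedral by Proposition \ref{guts}.

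If $M$ is irreducible and atoroidal, then it satisfies (i) or is hyperbolic \cite[Proposition 2.8]{FS}. Suppose that it is hyperbolic. A manifold cover $\widetilde\cM\to\cM$ of degree $d$ gives a map $\widetilde\cM\to M$ of degree $d$. Comparing Gromov norms and using \cite{GMM,Milley}, we get
\[
\VW\le\vol M\le\tfrac1d\vol\widetilde\cM=\vol\cM\le\VW .
\]
So $M$ is the Weeks manifold. By the equality case of the degree inequality \cite[Theorem 6.4]{Thurston}, the map $\widetilde\cM\to M$ is homotopic to a covering. Hence the kernel of $\pi_1\cM\to\pi_1M$ is a finite normal subgroup, and is therefore trivial. Thus $\cM$ has no singular locus and is the Weeks manifold, which was excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{covers}]
Write $M=M_1\#M_2$, and suppose that $M_1$ is not of the stated form. Then $M_1\ne\RP^3$, and $M_1$ has a connected cover $\widetilde M_1$ of prime degree $p\le d$. So $\cM$ has a $p$--fold cover whose underlying space is the connected sum of $\widetilde M_1$ and $p$ copies of $M_2$. Either $p\ge3$ or $\widetilde M_1\ne\Sph^3$, so there are at least three prime summands. This cover has volume at most $\VW$, contrary to Theorem \ref{main}.
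\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C.~Adams, \emph{Volumes of hyperbolic $3$--orbifolds with multiple cusps}, Indiana Univ. Math. J. \textbf{41} (1992), 149--172.

\bibitem{AS} C.~Adams and E.~Schoenfeld, \emph{Totally geodesic Seifert surfaces in hyperbolic knot and link complements I}, Geom. Dedicata \textbf{116} (2005), 237--247.

\bibitem{AST} I.~Agol, P.~Storm, and W.~Thurston, \emph{Lower bounds on volumes of hyperbolic Haken $3$--manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{AF} C.~Atkinson and D.~Futer, \emph{Small volume link orbifolds}, Math. Res. Lett. \textbf{20} (2013), 995--1016.

\bibitem{AR} C.~Atkinson and S.~Rafalski, \emph{The smallest Haken hyperbolic polyhedra}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1393--1404.

\bibitem{BLP} M.~Boileau, B.~Leeb, and J.~Porti, \emph{Geometrization of $3$--dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.

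\bibitem{Boroczky} K.~B\"or\"oczky, \emph{Packing of spheres in spaces of constant curvature}, Acta Math. Acad. Sci. Hungar. \textbf{32} (1978), 243--261.

\bibitem{FS} D.~Futer and P.~Shalen, \emph{The underlying manifold of a low-volume hyperbolic $3$--orbifold}, arXiv:2609.16212.

\bibitem{GMM} D.~Gabai, R.~Meyerhoff, and P.~Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. \textbf{22} (2009), 1157--1215.

\bibitem{GM} F.~Gehring and G.~Martin, \emph{Minimal co-volume hyperbolic lattices, I}, Ann. of Math. \textbf{170} (2009), 123--161.

\bibitem{KM} S.~Kojima and Y.~Miyamoto, \emph{The smallest hyperbolic $3$--manifolds with totally geodesic boundary}, J. Differential Geom. \textbf{34} (1991), 175--192.

\bibitem{MM} T.~Marshall and G.~Martin, \emph{Minimal co-volume hyperbolic lattices, II}, Ann. of Math. \textbf{176} (2012), 261--301.

\bibitem{Martin} G.~Martin, \emph{Triangle subgroups of Kleinian groups}, Comment. Math. Helv. \textbf{71} (1996), 339--361.

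\bibitem{Milley} P.~Milley, \emph{Minimum volume hyperbolic $3$--manifolds}, J. Topol. \textbf{2} (2009), 181--192.

\bibitem{Miyamoto} Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology \textbf{33} (1994), 613--629.

\bibitem{Shalen} P.~Shalen, \emph{Volume and homology for hyperbolic $3$--orbifolds}, arXiv:1904.11850.

\bibitem{Storm} P.~Storm, \emph{Minimal volume Alexandrov spaces}, J. Differential Geom. \textbf{61} (2002), 195--225.

\bibitem{Thurston} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\end{thebibliography}

\end{document}
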